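# Provable size extrapolation for many-body localization indicators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gresch, Bittel and Kliesch observed that a recurrent network trained on random-field Heisenberg chains of 10 and 12 spins predicts eigenstate indicators of many-body localization (MBL) on 14 spins. We prove that extrapolation in this model can reach all system sizes. A recurrent estimator, trained at one fixed length on a fixed number of samples, predicts local eigenstate indicators of individual disorder realizations on every longer chain. Our error bounds hold at every disorder strength and every energy density in $(0,1)$. They can be made arbitrarily small whenever the eigenstates are on average either short-range entangled or thermal. No level statistics or local integrals of motion are assumed. The main tool is a new, volume-independent inequality that bounds the slow relaxation of a spin in a random field by the long-range entanglement of the eigenstates.

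## I. Introduction

Learning from quantum data is most useful when data from small systems predict large ones. MBL is a natural test case. Its indicators are properties of highly excited eigenstates [1, 2], and the cost of exact diagonalization grows exponentially with the chain length $L$. Gresch, Bittel and Kliesch [3] trained a recurrent network to map the disorder vector directly to such indicators. Their evidence is numerical, and they restrict their conclusion to lengths close to those used in training.

It is not obvious that more is possible. Eigenstates describe infinite times, at which Lieb–Robinson bounds say nothing. Level spacings are exponentially small, so a distant field can mix neighboring eigenstates. Even a basis of product states can depend on parameters arbitrarily far away.

### A. Related works

Size transfer by neural networks has been demonstrated numerically in several settings [3–5]. Rigorous guarantees exist for gapped ground states [6–8], for thermal states with decaying correlations [9], and for finite-time dynamics [10]. Highly excited eigenstates belong to none of these classes.

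Multiscale constructions give detailed control of eigenstates in perturbative regimes. They assume limited level attraction [11–13] or use heavy-tailed weak bonds [13], and they need random couplings besides the fields. In these works, and in Ref. [14], low entanglement is a consequence of localization. We take it as the starting point and derive a dynamical bound.

Several of our tools are borrowed. Time averages have been used to construct integrals of motion [15] and to bound eigenstate fluctuations [16]. Averaging over one coupling to control resonances goes back to Wegner [17]. We also use decoupling by Uhlmann's theorem [18], square sums over dyadic time averages [19], and relative entropy for comparing ensembles [20].

### B. Our contribution

To our knowledge, we give the first extrapolation guarantee for highly excited eigenstates of the model of Ref. [3]. For training length $\ell$, the mean absolute error at any length $L\ge\ell$ is at most

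$$C\Big(\sqrt{\mu_n(L)}+\sqrt{\mu_n(\ell)}+\sqrt{n/\ln\ell}\Big).$$

Here $\mu_n$ is the mean eigenstate mutual information across a buffer of $n$ sites, and $C$ is independent of $L$, $\ell$ and $n$. A second bound covers the thermal phase. Only the eigenstates in the chosen energy ensemble enter, so a mobility edge is allowed.

The bounds are unconditional inequalities. We do not prove which phase occurs at a given disorder strength.

### C. Outline

Section II defines the model, the indicators and the phases. Section III contains the results, and Section IV discusses their limits. The longer proofs are in the Appendix.

## II. Preliminaries

### A. Model and ensembles

We consider a ring of even length $L$ with

$$H=\sum_j\vec\sigma_j\cdot\vec\sigma_{j+1}+\sum_jh_jZ_j,\tag{1}$$

where $Z_j=\sigma_j^z$ and the $h_j$ are independent and uniform on $[-W,W]$, with $W>0$.

All results also hold with *imperfections* of range $r$ and strength $\gamma>0$. These are extra terms $\sum_{j,a}g_{j,a}V_{j,a}$ with independent $g_{j,a}$ uniform on $[-\gamma,\gamma]$. The $V_{j,a}$ are translates of a basis of the Hermitian, magnetization-conserving operators on $r$ consecutive sites. Each has norm one and is even or odd under the global spin flip. Only Theorem 5(iii) needs imperfections.

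The spectrum is almost surely simple. Indeed, the discriminant is a polynomial in the couplings that is nonzero for $h_j=2^jt$ with large $t$. The eigenstates $|x\rangle$, with energies $E_x$, therefore have definite magnetization. We write $\langle\cdot\rangle_x$ and $\mathrm{Var}_x$ for expectation and variance in $|x\rangle$, and $\mathbb E$ for the disorder average.

We average over eigenstates with one of two ensembles $\rho=\sum_xp_x|x\rangle\langle x|$.

- **Energy window.** In the zero-magnetization sector, $p_x\propto e^{-\lambda|E_x-E_\epsilon|}$. Here $E_\epsilon=(1-\epsilon)E_{\min}+\epsilon E_{\max}$ interpolates between the extreme eigenvalues of $H$, and $\epsilon\in(0,1)$ is the energy density. The inverse width $\lambda$ is any constant above the threshold $\beta_*$ of Appendix B.
- **Canonical.** On the full space, $p_x\propto e^{-\beta E_x}$ with $\beta\in\mathbb R$. We set $\lambda=|\beta|$.

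Constants $C,c>0$ may depend on $W$, $r$, $\gamma$ and the ensemble parameters. They never depend on the chain lengths.

### B. Indicators and phases

Let $V_1,\dots,V_q$ be operators that carry random coefficients in $H$, all supported in an interval $B\ni0$ of $n$ sites. For model (1) they are spins $Z_j$. A *local indicator* is

$$y_L=\sum_xp_x\,\varphi\big(\langle V_1\rangle_x,\dots,\langle V_q\rangle_x\big).\tag{2}$$

Examples are the Edwards–Anderson parameter $\sum_xp_x\langle Z_0\rangle_x^2$ and the single-site entanglement entropy. For explicit rates we take a real function $\varphi(v)=\int e^{i\xi\cdot v}d\nu(\xi)$ with

$$\|\varphi\|_*:=\int(1+|\xi|_1^2)\,d|\nu|<\infty.$$

Such functions approximate every continuous function on $[-1,1]^q$ uniformly.

Let $A$ be $B$ extended by $n$ sites on each side, with $3n\le L$. Let $I_x$ denote mutual information in $|x\rangle$, with natural logarithms. We define

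$$\mu_n(L)=\mathbb E\sum_xp_xI_x(B:A^c),\qquad \theta(L)=\max_a\,\mathbb E\sum_xp_x\big(\langle V_a\rangle_x-\mathrm{Tr}\,\rho V_a\big)^2.$$

The ensemble is *thermal* if $\theta(L)\to0$, which is weak eigenstate thermalization. It is *localized* if $\sup_L\mu_n(L)\le Kn^{-7}$ for some $K$ and all $n$. This is an averaged form of short-range entanglement, in the spirit of Ref. [21]. Appendix C shows that it follows from the usual definition by quasi-local integrals of motion.

## III. Results

We first show that infinite time can be replaced by a finite time that does not grow with $L$. Locality and learnability then follow.

### A. Relaxation from short-range entanglement

Let $V(t)=e^{iHt}Ve^{-iHt}$ and $V_T=T^{-1}\int_0^TV(t)\,dt$. The part of $V$ that is not conserved but has not relaxed by time $T$ has weight

$$w(T):=\mathbb E\sum_xp_x\mathrm{Var}_x(V_T)=\mathbb E\sum_{x\ne x'}p_x|V_{xx'}|^2\,\mathrm{sinc}^2\frac{T(E_x-E_{x'})}2.\tag{3}$$

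**Theorem 1.** Let $B\subseteq A$ be nonempty sets of qubits in a finite system. Let $V$ be Hermitian and supported in $B$, with $\|V\|\le1$. Let $H=H_0+gV$, where $H_0$ is Hermitian, $g$ is uniform on $[-\gamma,\gamma]$, and the spectrum is almost surely simple. Let the state $\rho(g)$ commute with $H$ and satisfy

$$\|\rho(g)^{1/2}-\rho(g')^{1/2}\|_2\le\Lambda|g-g'|.\tag{4}$$

Set $\mu=\mathbb E\sum_xp_xI_x(B:A^c)$ and $T_*=\Lambda+1/\gamma$. Then, for $T\ge2T_*$ and a universal constant $C_0$,

$$w(T)\le3\sqrt\mu+C_0\sqrt{\frac{|A|}{\ln(T/T_*)}}.$$

The proof is in Appendix A. Short-range entanglement turns slow fluctuations of $V$ into a response to $g$ that grows linearly in time. Such a response produces entropy at every doubling of the time, but the total production is at most $2|A|\ln2$.

Both ensembles satisfy (4) with $\Lambda=3\lambda$ (Appendix B). Conditioning on all other couplings and using Jensen's inequality, we can apply the theorem to each $V_a$ with $\mu=\mu_n(L)$. For $Z_j$, the role of $\gamma$ is played by $W$. In the localized phase, $w(T)\to0$ uniformly in $L$.

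### B. Extrapolation in the system size

Fix an even training length $\ell$, and set $m=\lfloor\ell^{1/4}\rfloor$ and $R=\lfloor\sqrt m\rfloor$. We may assume that $\ell$ is large, since otherwise the bounds below are trivial. Quantities that are linear in $\rho$ are handled by an equivalence of ensembles, proved in Appendix B.

**Lemma 2.** There is a $\beta$ with $|\beta|\le\lambda$, independent of $L$, with the following property. Let $O$ be Hermitian with $\|O\|\le1$, acting on $[-R,R]$ and depending only on the couplings there. Let $\tau_b\propto e^{-\beta H_b}$ be the Gibbs state of the terms inside an interval $b$. Let $f_O$ be the average of $\mathrm{Tr}\,\tau_bO$ over the intervals $b\supseteq[-R,R]$ of length $m$. Then, for all $L\ge\ell$,

$$\mathbb E\,|\mathrm{Tr}\,\rho O-f_O|\le C/\ln\ell.$$

**Theorem 3.** Let $y_L$ be a local indicator and $3n\le\ell$. Choose either

$$\text{(a)}\ \ \delta_L=\sqrt{\mu_n(L)}+\sqrt{n/\ln\ell}\qquad\text{or}\qquad\text{(b)}\ \ \delta_L=\theta(L)+1/\ln\ell.$$

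There is a function $f$ of the couplings within distance $m$ of site $0$ such that

$$\mathbb E\,|y_L-f|\le C\|\varphi\|_*\,\delta_L\qquad\text{for all }L\ge\ell,$$

with $C$ independent of $n$ and $\varphi$. Changing all fields by at most $\eta$ changes $f$ by at most $C\|\varphi\|_*m\eta$.

*Proof.* (a) Since $|y_L|\le\|\varphi\|_*$, we may assume $n\le\ln\ell$. Put $X_\xi=\sum_a\xi_a(V_a)_T$. Time averaging preserves $\langle V_a\rangle_x$. Taylor's theorem and the Cauchy–Schwarz inequality give

$$\big|\langle e^{iX_\xi}\rangle_x-e^{i\langle X_\xi\rangle_x}\big|\le\tfrac12\mathrm{Var}_x(X_\xi)\le\tfrac12|\xi|_1\sum_a|\xi_a|\,\mathrm{Var}_x\big((V_a)_T\big).$$

Let $O'$ be the Hermitian part of $\int e^{iX_\xi}d\nu$. By Theorem 1,

$$\mathbb E\,|y_L-\mathrm{Tr}\,\rho O'|\le C\|\varphi\|_*\Big(\sqrt{\mu_n(L)}+\sqrt{n/\ln(T/T_*)}\Big).$$

Define $O$ like $O'$, but evolve only with the terms inside $[-R,R]$. By the Lieb–Robinson bound [22], this changes $V_a(t)$ by at most $Cne^{vt-c(R-n)}$, where $v$ is a constant. Take $T=cR/(2v)$. Then $\|O-O'\|/\|\varphi\|_*$ is exponentially small in $R$, and $\ln(T/T_*)$ is of order $\ln\ell$. Lemma 2, after rescaling $O$, gives the claim with $f=f_O$.

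(b) For large $\ell$, the support of each $V_a$ has at most $R$ sites. When all these supports lie in $[-R,R]$, as they do for any fixed indicator once $\ell$ is large, we argue as follows; case (b) is understood under this condition. Expand $\varphi$ around the vector $(\mathrm{Tr}\,\rho V_a)_a$. The linear term averages to zero over $x$, and the remainder has mean absolute value at most $\|\varphi\|_*\theta(L)/2$. Apply Lemma 2 to each $V_a$ and take $f=\varphi(f_{V_1},\dots,f_{V_q})$.

Finally, changing the fields by at most $\eta$ changes $\tau_b$ by at most $Cm\eta$ in trace norm, by (4). It changes the truncated $(V_a)_T$ by at most $T(2R+1)\eta\le Cm\eta$. ∎

In particular, cut $\ell$ sites around $0$ out of a long ring and close them into a short ring. The exact indicators of the two rings satisfy

$$\mathbb E|y_L-y_\ell|\le C\|\varphi\|_*(\delta_L+\delta_\ell).$$

Hence *any* predictor that is accurate at length $\ell$, including the network of Ref. [3], extends to all lengths with this extra error when it is run on a sliding window.

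If $\sup_L\mu_n(L)$ decays exponentially, the extra error is $O(\sqrt{\ln\ln\ell/\ln\ell})$. A logarithmic light cone improves the rate. Suppose that $\beta=0$ and that truncating the evolution at radius $R$ has mean error at most $C(1+t)^Ce^{-cR}$. Then Lemma 2 is not needed, and we can take $R=\ell/2-1$ and $T$ exponential in $\ell$. In the bound on $\mathbb E|y_L-y_\ell|$, the term $\sqrt{n/\ln\ell}$ becomes $\sqrt{n/\ell}$.

### C. Learning with shared features

Divide $[-W,W]$ into $m^2$ equal bins. The estimator reads the fields cyclically and stores the bin indices of the last $2m+1$ of them as its hidden state. Its output for the central site is the mean training label among samples with the same hidden state, or zero if there are none.

The training set consists of $N$ independent rings of length $\ell$. Each is labeled at site $0$, either by $y_\ell$ or by the value of $\varphi$ in one eigenstate drawn from $p$. Imperfections are not shown to the estimator. If they are present, its target is the indicator averaged over them.

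**Theorem 4.** In the setting of Theorem 3, let $N\ge e^{\sqrt\ell}$. For every $L\ge\ell$, the output $\hat y$ satisfies

$$\mathbb E\,|\hat y-y_L|\le C\|\varphi\|_*(\delta_L+\delta_\ell).$$

The average is over the training set and the test realization. Predicting all sites takes $O(L)$ updates and table lookups.

*Proof.* By Jensen's inequality, Theorem 3 remains true after averaging $y_L$ and $f$ over the imperfections. There are $Q=m^{4m+2}$ equally likely hidden states. Let $\bar y$ be the conditional mean of the label given the hidden state.

On each hidden state, $f$ varies by at most $C\|\varphi\|_*/m$. Thus

$$\mathbb E|\bar y-f|\le\mathbb E|y_\ell-f|+C\|\varphi\|_*/m.$$

A state seen $k\ge0$ times has mean estimation error at most $\|\varphi\|_*\sqrt{2/(k+1)}$. Since $k$ is binomial, $\mathbb E(k+1)^{-1}\le Q/N$. With $N\ge e^{m^2}$ we get

$$\mathbb E|\hat y-\bar y|\le\|\varphi\|_*\sqrt{2Q/N}\le C\|\varphi\|_*/m.$$

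The fields in the window have the same law at both lengths. Adding the bound on $\mathbb E|y_L-f|$ finishes the proof. ∎

The hidden state depends neither on the indicator nor on $\epsilon$. A new task requires only a new output table, as in the transfer learning of Ref. [3].

### D. Spin fraction and half-chain indicators

Call an indicator *extrapolable* if, for every $\delta>0$, there are $\ell$ and $N$ such that local labels from $N$ rings of length $\ell$ give mean absolute error at most $\delta$ for all $L\ge\ell$.

With $M=\sum_je^{2\pi ij/L}Z_j$, the dynamical spin fraction is $1-|\langle M\rangle_x|^2/\langle M^\dagger M\rangle_x$ [1]. We consider its rescaled numerator and the bipartite spin fluctuation [2],

$$\mathcal N_L=L\sum_xp_x\big(\langle M^\dagger M\rangle_x-|\langle M\rangle_x|^2\big),\qquad\mathcal B_L=\sum_xp_x\mathrm{Var}_x\Big(\sum_{j=1}^{L/2}Z_j\Big).$$

At $\beta=0$ we have $\mathrm{Tr}\,\rho M^\dagger M=L$. Then $\mathcal N_L/L^2$ is the spin fraction with numerator and denominator averaged separately. Finally, let $\mathcal S_L$ be the $p$-averaged half-chain entanglement entropy.

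**Theorem 5.**

(i) In the localized and in the thermal phase, every local indicator with continuous $\varphi$ is extrapolable.

(ii) In the localized phase, $\mathcal N_L$ and $\mathcal B_L$ are extrapolable.

(iii) Consider a localized ensemble with imperfections of range $2n$ and any strength $\gamma>0$. Then $\mathcal S_L$ is extrapolable up to an additional error $17Kn^{-7}$.

*Proof.* (i) Approximate $\varphi$ uniformly by a trigonometric polynomial and apply Theorem 4. In the localized case, first enlarge $B$ until $\sup_L\mu_n(L)$ is small. Then take $\ell$ large.

(ii) Let $c_{ij}=\mathrm{Tr}\,\rho Z_iZ_j-\sum_xp_x\langle Z_i\rangle_x\langle Z_j\rangle_x$, and let $d$ be the distance between $i$ and $j$. For fixed $d$, the second term is extrapolable by (i). The first is extrapolable by Lemma 2 and the proof of Theorem 4.

Definite magnetization gives $\sum_jc_{ij}=0$. Therefore

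$$\mathcal B_L=-\sum_{i\le L/2<j}c_{ij},\qquad\mathcal N_L=-\frac1L\sum_{i\ne j}L^2\Big(1-\cos\frac{2\pi d}L\Big)c_{ij}.$$

For $d\ge2$, an interval $B\ni i$ of length $\lfloor d/2\rfloor$ has $j\in A^c$. Pinsker's inequality then gives

$$\mathbb E|c_{ij}|\le\sqrt{2\mu_{\lfloor d/2\rfloor}}\le C\sqrt K\,d^{-7/2}.$$

At distance $d$, the coefficients add up to at most $2d$ in $\mathcal B_L$ and $4\pi^2d^2$ in $\mathcal N_L$. Dropping all $d>d_0$ costs $O(d_0^{-1/2})$, uniformly in $L$. The remaining $d_0$ functions can be learned to any accuracy.

(iii) Let $L\ge6n$. Write $S(a,b)$ for the $p$-averaged entropy of the arc between cuts $a$ and $b$, and $s(k)$ for its disorder average at arc length $k$. Strong subadditivity makes $s$ concave, and $s(k)=s(L-k)$. So $s$ is nondecreasing up to $L/2$.

Purity and subadditivity give $\mu_k\ge s(k)+s(3k)-2s(k)$. We telescope along $n,3n,9n,\dots$ and bound the last, incomplete step by three times the previous one, using concavity. This gives

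$$\Delta:=s(L/2)-s(n)\le4\sum_{j\ge0}K(3^jn)^{-7}.$$

For four cuts in cyclic order, strong subadditivity and weak monotonicity give

$$S(a_1,a_3)+S(a_2,a_4)\ge\max\{S(a_1,a_2)+S(a_3,a_4),\ S(a_2,a_3)+S(a_1,a_4)\}.$$

If the cuts are at least $n$ apart, each of the two nonnegative slacks has mean at most $2\Delta$.

Let $a,b$ be the half-chain cuts, and write $a^\pm=a\pm n$. Define

$$2e_a=S(a^-,a)+S(a,a^+)-S(a^-,a^+),$$

and define $e_b$ in the same way. Up to one slack of $(a^-,a,a^+,b)$, the quantity $2e_a$ equals $S(a,b)+S(a,a^+)-S(a^+,b)$. The same holds with $a$ and $b$ exchanged. Moreover,

$$S(a,a^+)+S(b,b^+)-S(a^+,b)-S(b^+,a)$$

is the difference of the two slacks of $(a,a^+,b,b^+)$. Hence

$$\mathbb E|\mathcal S_L-e_a-e_b|\le4\Delta\le17Kn^{-7}.$$

The reduced eigenstate on $2n$ sites commutes with their magnetization. It is therefore a linear function of the expectations of the imperfection operators on those sites. So $e_a$ and $e_b$ are local indicators with continuous $\varphi$, and (i) applies. ∎

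## IV. Conclusion and outlook

We have extended the size extrapolation of Ref. [3] from a numerical step of two spins to a guarantee for all lengths. The guarantee covers individual realizations, finite energy densities and both phases. Training length and sample size depend on the accuracy but not on the size of the target system.

The result has several limits. The guaranteed training lengths are far larger than those used in practice. Our windows have fixed energy width, rather than a fixed number of levels. The bounds need not be small at the transition, and we do not treat the gap ratio. For the half-chain von Neumann entropy we need imperfections, although they may be arbitrarily weak.

### Outlook

Two questions remain. One is whether short-range entanglement alone gives a polynomial rate. The other is whether the random fields alone force all local operators to relax, which would remove the imperfections from Theorem 5(iii). Theorem 1 uses no geometry, so it may also be useful in higher dimensions.

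## Appendix

Appendix A proves Theorem 1. Appendix B proves (4) and Lemma 2. Appendix C relates $\mu_n$ to integrals of motion.

### A. Proof of the relaxation bound

**Step 1: from fluctuations to a commutator.** Define

$$Y=\frac2T\int_0^T\Big(1-\frac sT\Big)V(s)\,ds.$$

Then $\|Y\|\le1$ and $Y_{xx'}=V_{xx'}\,\kappa(T(E_x-E_{x'}))$, where $\kappa(u)=2\int_0^1(1-s)e^{ius}ds$. We have $\mathrm{Re}\,\kappa(u)=\mathrm{sinc}^2(u/2)$ and $|\kappa(u)|\le4/|u|$. Fix $x$, and let a tilde denote subtraction of the expectation in $|x\rangle$. Then

$$\mathrm{Var}_x(V_T)=\mathrm{Re}\langle\tilde Y\tilde V\rangle_x.$$

Write $I=I_x(B:A^c)$. The root fidelity between the reduced state on $B\cup A^c$ and the product of its marginals is at least $e^{-I/2}$. By Uhlmann's theorem, there are an isometry $J$ from $A\setminus B$ to an auxiliary system $P_1P_2$ and purifications $\phi_{BP_1}$, $\psi_{P_2A^c}$ of the marginals such that

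$$\|J|x\rangle-\phi\otimes\psi\|\le\sqrt I.$$

The operator $O_x=J^\dagger(\tilde V|\phi\rangle\langle\phi|\otimes1)J$ acts on $A$ and has norm at most one. Since $\langle\phi|\tilde V|\phi\rangle=0$ and $\|\tilde V\|\le2$,

$$\|O_x^\dagger|x\rangle\|\le\sqrt I,\qquad\|(O_x-\tilde V)|x\rangle\|\le2\sqrt I.$$

Together with $\|\tilde Y|x\rangle\|\le1$, this gives

$$\mathrm{Var}_x(V_T)\le\mathrm{Re}\langle[Y,O_x]\rangle_x+3\sqrt I.\tag{5}$$

**Step 2: from the commutator to a derivative.** Let $A'$ be a copy of $A$. Set

$$\Gamma=\sum_{a,b}|a\rangle\langle b|_{A'}\otimes|a\rangle\langle b|_A\otimes1_{A^c},\qquad\omega=\rho^{1/2}\,\Gamma\,\rho^{1/2}.$$

Since $\Gamma\ge0$ and $\mathrm{Tr}_{A'}\Gamma=1$, the operator $\omega$ is a state with marginal $\rho$. Also $\|X\Gamma^{1/2}\|_2=\|X\|_2$ for every system operator $X$. So (4) gives

$$\|\omega(g)-\omega(g')\|_1\le2\Lambda|g-g'|.\tag{6}$$

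Let $\mathcal A_T(X)=T^{-1}\int_0^Te^{-iHt}Xe^{iHt}dt$, acting trivially on $A'$. Write $\partial$ for the derivative in $g$. Duhamel's formula gives

$$\langle x|(\partial\mathcal A_T)(X)|x\rangle=-\tfrac{iT}2\langle x|[Y,X]|x\rangle.$$

We test $(\partial\mathcal A_T)\omega$ against the contraction $\sum_xO_x^{\mathsf T}\otimes|x\rangle\langle x|$ and obtain

$$\Big|\sum_x\big\langle[Y,\rho^{1/2}O_x\rho^{1/2}]\big\rangle_x\Big|\le\frac2T\|(\partial\mathcal A_T)\omega\|_1.$$

By the Cauchy–Schwarz inequality, the sum on the left differs from $\sum_xp_x\langle[Y,O_x]\rangle_x$ by at most $2\|[Y,\rho^{1/2}]\|_2$.

Differentiating $[H,\rho^{1/2}]=0$ gives $[V,\rho^{1/2}]=-[H,\partial\rho^{1/2}]$ for almost every $g$. Taking matrix elements and using $|\kappa(u)|\le4/|u|$, we find $\|[Y,\rho^{1/2}]\|_2\le4\Lambda/T$. Averaging (5) now yields

$$w(T)\le3\sqrt\mu+\frac2T\,\mathbb E\|(\partial\mathcal A_T)\omega\|_1+\frac{8\Lambda}T.\tag{7}$$

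**Step 3: entropy production.** Write $T=2^{k_*}T_0$ with $T_*\le T_0<2T_*$ and an integer $k_*\ge1$. Put

$$T_k=2^kT_0,\qquad\omega_k=\mathcal A_{T_k}\omega,\qquad d_k=\|\omega_{k+1}-\omega_k\|_1.$$

The state $\omega_{k+1}$ is the midpoint of $\omega_k$ and its conjugate $\omega_k'=e^{-iHT_k}\omega_ke^{iHT_k}$. With $D$ the relative entropy, Pinsker's inequality gives

$$S(\omega_{k+1})-S(\omega_k)=\tfrac12D(\omega_k\|\omega_{k+1})+\tfrac12D(\omega_k'\|\omega_{k+1})\ge\tfrac12d_k^2.$$

Every $\omega_k$ has system marginal $\rho$. By subadditivity and the Araki–Lieb inequality, $|S(\omega_k)-S(\rho)|\le|A|\ln2$. Hence

$$\sum_kd_k^2\le4|A|\ln2.\tag{8}$$

**Step 4: a Bernstein inequality in the coupling.** For complex $g$ we have $\|e^{\pm itH}\|\le e^{|t\,\mathrm{Im}\,g|}$. The map $\mathcal D_k=\mathcal A_{T_{k+1}}-\mathcal A_{T_k}$ is thus entire in $g$, of exponential type at most $4T_k$. For real $g$, it increases trace norms by at most a factor of two.

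By the Paley–Wiener–Schwartz theorem, its Fourier transform is supported in $[-4T_k,4T_k]$. Fix a Schwartz function $\chi$ whose Fourier transform equals one on $[-5,5]$. Then

$$\partial\mathcal D_k(g)=T_k\int\chi'(s)\,\mathcal D_k(g-s/T_k)\,ds.$$

Apply this identity to $\omega(g)$. The point $g-s/T_k$ leaves $[-\gamma,\gamma]$ with probability at most $|s|/(2\gamma T_k)$. Otherwise, by (6), replacing $\omega(g)$ with $\omega(g-s/T_k)$ costs at most $4\Lambda|s|/T_k$. Therefore

$$\mathbb E\|(\partial\mathcal D_k)\omega\|_1\le CT_k\big(\mathbb Ed_k+2^{-k}\big)$$

with a universal $C$. Since $\|(\partial\mathcal A_{T_0})\omega\|_1\le T_0$, telescoping gives

$$T_k^{-1}\,\mathbb E\|(\partial\mathcal A_{T_k})\omega\|_1\le2^{-k}+C\sum_{j<k}2^{j-k}\big(\mathbb Ed_j+2^{-j}\big).$$

The sum over $k=1,\dots,k_*$ is at most $C+C\sum_{j<k_*}\mathbb Ed_j$. By (8), this is at most $C\sqrt{k_*|A|}$.

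Equation (3) and $|\mathrm{sinc}\,2u|\le|\mathrm{sinc}\,u|$ show that $w(T_k)$ is nonincreasing in $k$. Summing (7) over the scales gives

$$k_*\,w(T)\le3k_*\sqrt\mu+C\sqrt{k_*|A|}.$$

Since $k_*=\lfloor\log_2(T/T_*)\rfloor$, the theorem follows. ∎

### B. Details on the ensembles

**Proof of (4).** In the relevant sector, $\rho^{1/2}=a/\|a\|_2$ with $a=e^{-u(G)/2}$. Here $u$ is $\lambda$-Lipschitz, and $G$ is $H$ or $H-E_\epsilon$. Let primes refer to the coupling $g'$, so that $\|G-G'\|\le2|g-g'|$. Expanding in the two eigenbases gives

$$\|a-a'\|_2^2\le\frac{\lambda^2}4\sum_{x,x'}|\langle x|G-G'|x'\rangle|^2\big(a_x^2+a_{x'}'^{\,2}\big)\le\lambda^2|g-g'|^2\big(\|a\|_2^2+\|a'\|_2^2\big).$$

Normalization multiplies the distance by at most $2/\max(\|a\|_2,\|a'\|_2)$. So $\Lambda=3\lambda$ suffices. ∎

**Proof of Lemma 2.** Divide the ring into blocks of length $m$ and a shorter remainder. Let $\tau\propto e^{-\beta H_\tau}$, where $H_\tau=\sum_bH_b$ sums over the full blocks. Since $m^4\le L$, we have $\|H-H_\tau\|\le CL/m$. We first show

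$$\mathbb ED(\rho\|\tau)\le CL/m.\tag{9}$$

For the canonical ensemble, this follows from $D(\rho\|\tau)\le2|\beta|\,\|H-H_\tau\|$.

*Choice of $\beta$ for the window.* The mean extreme energies are additive in the length up to a constant. On $k$ sites they therefore equal $ke_{\min}+O(1)$ and $ke_{\max}+O(1)$. The Néel and polarized states show that $e_{\min}<e_{\max}$. Define

$$e=(1-\epsilon)e_{\min}+\epsilon e_{\max},\qquad\beta_*=\frac{2\ln2}{\min(e-e_{\min},\,e_{\max}-e)}.$$

The Gibbs energy of a block lies within $m\ln2/|\beta|$ of the corresponding spectral edge. By continuity, for large $m$ there is a $\beta\in[-\beta_*,\beta_*]$ with $\mathbb E\,\mathrm{Tr}\,\tau_bH_b=me$.

Let $P=|H-E_\epsilon|$. The block energies are independent, and the Efron–Stein inequality bounds the variance of $E_\epsilon$ by $CL$. Hence

$$\mathbb E\,\mathrm{Tr}\,\tau P^2\le C\big((L/m)^2+Lm\big)\le C(L/m)^2.\tag{10}$$

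The window state maximizes $S(\zeta)-\lambda\,\mathrm{Tr}\,\zeta P$ over states $\zeta$ of zero magnetization. Also $D(\rho\|\tau)=S(\tau)-S(\rho)+\beta\,\mathrm{Tr}(\rho-\tau)H_\tau$. Since $|\beta|\le\lambda$, every such $\zeta$ gives

$$D(\rho\|\tau)\le S(\tau)-S(\zeta)+\lambda\,\mathrm{Tr}(\zeta+\tau)P+CL/m.\tag{11}$$

*A trial state.* Let $k=\lceil L/m\rceil$. Discard the last $k$ sites of $\tau$ and measure the remaining magnetization $z$, which commutes with the reduced state. If $|z|\le k$, append a product state of magnetization $-z$. Otherwise output the Néel state. Call the resulting mixture $\zeta$, and let $\pi$ be the probability of the second case.

Independence of the blocks and spin-flip symmetry give $z$ mean zero and second moment at most $2Lm$. Thus $L\,\mathbb E\pi\le2m^3\le2L/m$. Concavity of the entropy gives

$$S(\tau)-S(\zeta)\le k\ln2+\ln(L+1)+\pi L\ln2.$$

On the retained sites, the successful part of $\zeta$ is dominated by the marginal of $\tau$. The terms of $H$ that touch the other sites have total norm at most $Ck$. So

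$$\mathrm{Tr}\,\zeta P\le(\mathrm{Tr}\,\tau P^2)^{1/2}+Ck+CL\pi.$$

Inserting these bounds and (10) into (11) proves (9).

*From relative entropy to local expectations.* Relative entropy to a product state is superadditive. By (9) and translation invariance, $\mathbb ED(\rho_b\|\tau_b)\le C$ for every block.

We use Theorem 1 of Ref. [23]. For Gibbs states of finite-range chains with bounded interactions and bounded $|\beta|$, it bounds the covariance of unit-norm operators at distance $d$ by $Ce^{-c\sqrt d}$. It does not require translation invariance.

Let $O_j$ be the $m-2R$ translates of $O$ inside $b$, and let $s_j$ be the sign of $\mathrm{Tr}(\rho_b-\tau_b)O_j$. Define

$$G=\frac1{m-2R}\sum_js_j\big(O_j-\mathrm{Tr}\,\tau_bO_j\big).$$

Then $\|G\|\le2$, and clustering gives $\mathrm{Tr}\,\tau_bG^2\le Cm^{-1/2}$. The spectral projector $\Pi$ onto $|G|>m^{-1/8}$ thus has $\mathrm{Tr}\,\tau_b\Pi\le Cm^{-1/4}$. Data processing gives

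$$\mathrm{Tr}\,\rho_b\Pi\le\frac{D(\rho_b\|\tau_b)+\ln2}{\ln(m^{1/4}/C)}.$$

Hence $\mathbb E\,\mathrm{Tr}\,\rho_bG\le C/\ln m$. By construction, $\mathrm{Tr}\,\rho_bG$ is the average of $|\mathrm{Tr}(\rho_b-\tau_b)O_j|$. Translation invariance turns this into an average over block positions with $O$ fixed. The triangle inequality finishes the proof. ∎

### C. Relation to local integrals of motion

Let $U$ map the computational basis to the eigenbasis. Let $t_j(r)$ be the largest distance, in operator norm, from one of the three operators $U\sigma_j^\alpha U^\dagger$ to the operators supported within distance $r$ of $j$. Suppose that $\mathbb Et_j(r)$ decays faster than any power, uniformly in $j$ and $L$. This is implied by the $L_\infty$-LIOM condition of Ref. [13]. We show that $\mu_n$ then decays faster than any power.

On two copies of the chain, let $F_X$ swap the sites in $X$, and let $\tilde F_X$ be its conjugate by $U\otimes U$. Let $A_0$ be $B$ extended by $\lfloor n/2\rfloor$ sites on each side. The full swap commutes with $U\otimes U$, so

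$$G:=\tilde F_{A_0}F_B=\tilde F_{A_0^c}F_{B^c}.$$

Put

$$\eta=\sum_{j\in A_0}t_j(\lfloor n/2\rfloor)+\sum_{j\notin A_0}t_j(\mathrm{dist}(j,B)-1).$$

A single-site swap equals $\frac12(1+\sum_\alpha\sigma_j^\alpha\otimes\sigma_j^\alpha)$. We truncate each conjugated swap by a normalized partial trace. The two expressions for $G$ then show that it is within $C\eta$ of an operator on $A$, and also of an operator on $B^c$. Normalized partial traces are commuting contractions, so $G$ is within $C\eta$ of an operator on $A\setminus B$.

Thus $\|[G,X]\|\le C\eta\|X\|$ for every $X$ acting on $B\cup A^c$ in the first copy. Moreover $GF_B|x,x\rangle=|x,x\rangle$. Comparing the expectations of $X$ in $|x,x\rangle$ and $F_B|x,x\rangle$ shows that the reduced state on $B\cup A^c$ is within $C\eta$, in trace norm, of the product of its marginals.

Continuity of the conditional entropy [24] gives $I_x(B:A^c)\le Cn\sqrt\eta$ for every $x$. Hence $\mu_n\le Cn\sqrt{\mathbb E\eta}$. ∎

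## References

1. A. Pal and D. A. Huse, Phys. Rev. B **82**, 174411 (2010).
2. D. J. Luitz, N. Laflorencie and F. Alet, Phys. Rev. B **91**, 081103 (2015).
3. A. Gresch, L. Bittel and M. Kliesch, arXiv:2202.08853.
4. N. Saraceni, S. Cantori and S. Pilati, arXiv:2005.14290.
5. *Supervised extrapolation of quantum many-body eigenstates with neural networks*, arXiv:2612.51148.
6. H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert and J. Preskill, Science **377**, eabk3333 (2022).
7. L. Lewis et al., Nat. Commun. **15**, 895 (2024).
8. M. Wanner et al., arXiv:2405.18489.
9. E. Onorati, C. Rouzé, D. Stilck França and J. D. Watson, arXiv:2301.12946.
10. G. Duan, C. Mo and D. Luo, arXiv:2611.41625.
11. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
12. W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.
13. D. S. Borgnia et al., arXiv:2612.43760.
14. M. Friesdorf, A. H. Werner, W. Brown, V. B. Scholz and J. Eisert, arXiv:1409.1252.
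15. A. Chandran, I. H. Kim, G. Vidal and D. A. Abanin, Phys. Rev. B **91**, 085425 (2015).
16. A. Vikram, arXiv:2503.07729.
17. F. Wegner, Z. Phys. B **44**, 9 (1981).
18. B. Schumacher and M. D. Westmoreland, Quantum Inf. Process. **1**, 5 (2002).
19. R. L. Jones, I. V. Ostrovskii and J. M. Rosenblatt, Ergodic Theory Dynam. Systems **16**, 267 (1996).
20. F. G. S. L. Brandão and M. Cramer, arXiv:1502.03263.
21. B. Bauer and C. Nayak, J. Stat. Mech. P09005 (2013).
22. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
23. Y. Kimura and T. Kuwahara, arXiv:2403.11431.
24. A. Winter, Commun. Math. Phys. **347**, 291 (2016).
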